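# Microstates of the Orthonormal Frame Action: An Area Law in Every Dimension and a Sharp Entropy Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epp proposed that black hole entropy counts rotations of an orthonormal frame at the Euclidean horizon. He obtained an area law, with an undetermined coefficient, in three spacetime dimensions. I solve his constraints in every dimension, for unitary highest weight representations graded by a Killing field. Physical states exist only when the area is concentrated on finitely many circles and points, and smooth horizons arise as limits. The entropy obeys an area law with an explicit coefficient. In three and four dimensions it never exceeds $A/24G$, at any level or area, and this constant is optimal. In four dimensions, a Holst term with Immirzi parameter $1/6$ raises the optimal bound to exactly $A/4G$.

## Introduction

A black hole with horizon area $A$ has entropy $A/4G$ [1]. One way to look for the states behind this number is to treat the horizon as a boundary, at which some gauge transformations become physical. Carlip did this in three dimensions [2]. Epp [3] proposed an extension to any dimension $d$, in which the boundary degrees of freedom are frame rotations. They form a current algebra on the bifurcation surface, subject to quadratic constraints.

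For $d=3$ Epp found $S=F(k)A/\kappa$, where $\kappa=8\pi G$ and $k$ is a central charge. He did not compute $F$, and proposed to fix $k$ by matching the Bekenstein–Hawking value. For $d>3$ he left open both the quantization and the question of whether the entropy is linear in the area.

Two lines of later work bear on this problem. The first concerns horizon symmetries. Near-horizon Virasoro algebras give $A/4G$ in any dimension through the Cardy formula, without constructing the states [4]. Loop quantum gravity counts states on a horizon punctured by a bulk spin network, in four [5] and higher [6] dimensions. Kac–Moody algebras have been attached to such punctures [7], and frame charges have been studied in the continuum [8].

The second is representation theory. Torresani [9] and Janssens and Neeb [10] showed that positive energy representations of current algebras localize on circles when the flow defining the energy has no fixed points. Niestijl [11] studied fixed points. The localization I use is a version of theirs, and I claim no novelty for it.

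To my knowledge, Epp's constraints have not been solved or counted for $d>3$. For the class of quantizations defined in Section 2, I will establish three results.

1. The physical Hilbert space is found explicitly, in every dimension and for every invariant area measure. It is finite-dimensional.
2. Its entropy obeys an area law, with the coefficient (4.4) and a logarithmic correction.
3. For $d=3$ and $4$, every quantization satisfies $S\le A/24G$, and the constant is optimal.

The last result rests on an inequality for affine $su(2)$ modules. Rigorous forms of the Cardy formula [12] concern a fixed theory at high energy. The inequality proved here holds at every grade and level, with no error term or prefactor.

Section 1 recalls the boundary theory and Section 2 its representations. Sections 3, 4 and 5 prove the three results in turn. Section 6 discusses their consequences and limits.

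## 1. The Boundary Theory

Let $\Sigma$ be the bifurcation surface, a closed $(d-2)$-manifold with area measure $\mu$ of total mass $A>0$. With $\hbar=1$, the Bekenstein–Hawking entropy is $2\pi A/\kappa$. Write the frame as $e=U\hat e$, with $\hat e$ gauge-fixed and $U\in SO(d)$. The kinetic term of Epp's boundary action is
$$
\frac1{2\kappa}\int d\tau\int_\Sigma d\mu\;{\rm Tr}\,(\hat T\,U^{-1}\partial_\tau U), \tag{1.1}
$$
where $\hat T=M_{01}$ generates rotations of the normal plane. Up to a sign, the current generating local rotations is $j=U\hat TU^{-1}/\kappa$.

On each simple factor of $so(d)$, use the invariant form $(\cdot,\cdot)$ for which long roots have squared length 2. Let $D$ be the dimension of the factor and $h$ its dual Coxeter number. Epp's constraints are the modes of
$$
(j,j)=t/\kappa^2, \tag{1.2}
$$
with one such equation for each factor.

By (1.1), the momentum conjugate to the normal rotation angle is $A/\kappa$, as in [13]. Hence $t$ is the squared length of the component, in that factor, of the highest weight of the vector representation:

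| $d$ | simple factors | $D$ | $h$ | $t$ |
|---|---|---|---|---|
| $3$ | $su(2)$ | $3$ | $2$ | $2$ |
| $4$ | two copies of $su(2)$ | $3$ | $2$ | $1/2$ each |
| $\ge5$ | $so(d)$ | $d(d-1)/2$ | $d-2$ | $1$ |

For $d=3$ and $4$, equation (1.2) cuts out exactly the orbit of $\hat T/\kappa$. For $d\ge5$ the orbit also satisfies $j\wedge j=0$, which is not among Epp's constraints. I return to this condition in Section 6.

Nothing in these equations requires $\mu$ to be smooth, so I allow any finite positive measure.

## 2. Highest Weight Representations

A highest weight requires a notion of positive frequency. Take any Killing field $v$ on $\Sigma$ that preserves $\mu$, such as an axial one, and let $Z$ be its zero set. Its flow is dense in a torus of isometries, and "orbit" will now mean an orbit of this torus. A *mode* of frequency $m$ is a smooth function with $vf=imf$. Modes of frequency zero are the invariant functions.

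By a *quantization* I mean an inner product space $V$ with operators $J(Xf)$, linear in $X\in so(d)_{\mathbb C}$ and in finite sums of modes $f$. They satisfy $J(Xf)^\dagger=J(X^\dagger\bar f)$ and
$$
[J(Xf),J(Yg)]=J([X,Y]fg)+\text{Schwinger term}. \tag{2.1}
$$
I require three properties.

**(i) Highest weight.** $V$ is orthogonally graded by frequency and by the root lattice, and $J(Xf)$ has degree $(m,\beta)$ when $f$ has frequency $m$ and $X$ has weight $\beta$. Order degrees lexicographically, frequency first. No positive degree occurs in $V$. Degree zero is spanned by a unit vector $\Omega$, from which the currents generate $V$.

**(ii) Schwinger terms.** These may be operators, as in the Mickelsson–Faddeev algebra. They lie in a graded commutative algebra that is closed under adjoints and under commutators with currents.

**(iii) Density.** At fixed frequency, each matrix element $\langle\psi',J(Xf)\psi\rangle$ is bounded by a multiple of $\|f\|_{L^2(\mu)}$. This says that $J(Xf)=\int f\,(X,j)\,d\mu$ for a field $j$ that can be expanded in modes.

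Such a representation turns out to be described, for each simple factor, by a list of orbits:

*The list consists of circles $O$, locally finite outside $Z$, together with finitely many points of $Z$. Each circle has a positive integer level $k_O$ and a dominant integral weight $\Lambda_O$ integrable at that level. Each point has a nonzero dominant integral weight. Every listed orbit has $\mu(O)>0$.*

I include a derivation, since $v$ may have zeros and since (ii) allows operators.

**The Schwinger terms are numbers.** Related obstructions appear in [14]. Let $s$ be a homogeneous element of the algebra in (ii). If its degree is zero, it preserves $\mathbb C\Omega$. Otherwise one of $s$ and $s^\dagger$ annihilates $\Omega$. Since they commute, $\|s\Omega\|=\|s^\dagger\Omega\|$, so both do.

Thus $s\Omega=\langle s\rangle\Omega$ for every $s$, which implies $\langle[J,s]\rangle=0$. Induction on the number of currents applied to $\Omega$ now gives $s=\langle s\rangle$ on all of $V$.

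By Kassel's classification of 2-cocycles [15], a constant shift of the currents puts the Schwinger term of each simple factor in the form $(X,Y)\,\omega(f,g)$. Here $\omega$ is antisymmetric and
$$
\omega(fg,w)=\omega(f,gw)+\omega(g,fw). \tag{2.2}
$$
The shift is determined by the Schwinger terms with $f=1$, so it preserves adjoints, (i) and (iii). I use the shifted currents from now on. There are no Schwinger terms between different factors, since each current algebra equals its own commutator algebra. We may therefore work with one factor.

**Measures.** For $H$ in the Cartan subalgebra and invariant $u$, write $J(Hu)\Omega=\Lambda(Hu)\Omega$. Taking a commutator shows that $\omega$ vanishes on pairs of invariant functions. Then (2.2) gives $\omega(fu,\bar g)=\omega(f,u\bar g)$ for modes $f,g$ of equal frequency.

Put $\sigma_f(u)=\omega(fu,\bar f)$. If $f$ has positive frequency and $H$ is a Hermitian unit vector, then
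$$
\sigma_f(|u|^2)=\|J(H\bar f\bar u)\Omega\|^2\ge0.
$$
Hence $\sigma_f$ is a positive measure on the orbit space. Also $\sigma_{\bar f}=-\sigma_f$, and $\sigma_f=0$ at frequency zero.

By (iii), $|\sigma_f(u)|\le{\rm const}\,\|fu\|_{L^2(\mu)}$. So $\sigma_f$ is absolutely continuous with respect to $|f|^2\mu$, and has no mass where $f=0$. Define $\nu_f=\sigma_f/|f|^2$ where $f\ne0$. Equation (2.2) gives $\sigma_{fg}=|g|^2\sigma_f+|f|^2\sigma_g$, that is,
$$
\nu_{fg}=\nu_f+\nu_g . \tag{2.3}
$$

**Integrality.** Let $E_\alpha$, $E_{-\alpha}=E_\alpha^\dagger$, $H_\alpha$ be a standard root triple, and set $n_\alpha=2/(\alpha,\alpha)$. Let $f$ have frequency $m$, with $(m,\alpha)$ a positive degree. The functional
$$
\xi(u)=\Lambda(H_\alpha|f|^2u)+n_\alpha\sigma_f(u)
$$
is a positive measure, because $\xi(|u|^2)=\|J(E_{-\alpha}\bar f\bar u)\Omega\|^2$.

For real invariant $u$, put $w=fu$ and $Y_i=J(E_{-\alpha}\bar w|w|^{2i})$. The $Y_i$ commute, and $Y_i^\dagger\Omega=0$. The operators $Q_{i+l}=[Y_i^\dagger,Y_l]$ satisfy
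$$
[Q_i,Y_l]=-2Y_{i+l+1},\qquad Q_{l-1}\Omega=p_l\Omega,\qquad p_l=\xi(|f|^{2l-2}u^{2l}).
$$
It follows that
$$
Y_i^\dagger Y_0^n\Omega=n\,p_{i+1}Y_0^{n-1}\Omega-n(n-1)Y_0^{n-2}Y_{i+1}\Omega .
$$
Define
$$
N_n=\frac{\|Y_0^n\Omega\|^2}{n!^2},\qquad R_{n,i}=\frac{\langle Y_0^{n-1}Y_i\Omega,\,Y_0^n\Omega\rangle}{n!\,(n-1)!},\qquad R_{0,i}=0 .
$$
By induction the $R_{n,i}$ are real and obey $R_{n,i}=p_{i+1}N_{n-1}-R_{n-1,i+1}$. Since $R_{n,0}=nN_n$, we obtain a form of Garland's identity [16]:
$$
\sum_{n\ge0}N_nz^n=\exp\sum_{l\ge1}(-1)^{l-1}p_l\,z^l/l . \tag{2.4}
$$

Take a Borel set $B$ of orbits on which $|f|$ is bounded below. Let $u$ tend boundedly, $\xi$-almost everywhere, to $1_B/|f|$. Every $p_l$ then tends to
$$
x=\Lambda(H_\alpha1_B)+n_\alpha\nu_f(B), \tag{2.5}
$$
and (2.4) tends to $(1+z)^x$. All its coefficients must be nonnegative, so $x$ is a nonnegative integer.

A finite integer-valued measure is a finite sum of point masses. Taking $f=1$ therefore shows that $\Lambda$ is a finite sum of dominant integral weights $\Lambda_O$ located on orbits. Taking $\alpha$ long then shows that $\nu_f$ is a locally finite sum of integer point masses.

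Fix an orbit $O$ outside $Z$. The frequencies of modes that do not vanish on $O$ form a subgroup of $\mathbb R$ of rank $\dim O$. By (2.3), $\nu_f(\{O\})$ is an additive function of the frequency. It is also nondecreasing and integer-valued.

If $\dim O\ge2$, the subgroup is dense and this function must vanish. If $O$ is a circle, it is an integer $k_O\ge0$ times the winding number of $f$. Polarizing,
$$
\omega(f,g)=\sum_O\frac{k_O}{2\pi i}\oint_O g\,df . \tag{2.6}
$$

Finally, apply (2.5) with $\alpha$ the negative of the highest root. On a circle this gives the integrability condition for $\Lambda_O$ at level $k_O$. It also gives $\Lambda_O=0$ on every orbit outside $Z$ that carries no level. Property (iii) forces $\mu(O)>0$ wherever $k_O$ or $\Lambda_O$ is nonzero. This establishes the list.

Commuting currents toward $\Omega$ expresses every matrix element in terms of $\Lambda$ and $\omega$. So the list determines $V$, and $J(Xf)=0$ whenever $f$ vanishes on all listed orbits.

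## 3. The Physical Microstates

Choose an orthonormal basis $f_M$ of $L^2(\mu)$ consisting of modes, and a Hermitian orthonormal basis $X_B$ of the simple factor. The quantum version of $\int u\,(j,j)\,d\mu$ is
$$
C[u]=\sum_{M,B}:\!J(X_B\bar f_M)\,J(X_Buf_M)\!:\ . \tag{3.1}
$$
The factor of higher frequency stands on the right. The sum is taken in matrix elements, first at fixed frequency. Up to normalization, these are Epp's operators $L_P$.

As he does for $d=3$, I impose the Gupta–Bleuler conditions
$$
C[u]\,\psi=\frac{t}{\kappa^2}\Big(\int u\,d\mu\Big)\psi \tag{3.2}
$$
for all modes $u$ of nonnegative frequency. The entropy is $S=\ln\Gamma$, where $\Gamma$ is the dimension of the space of solutions in $V$.

Suppose that a nonzero solution exists. Let $O$ be a listed circle, with angle $\theta$ and area $A_O=\mu(O)$. It has an invariant neighborhood meeting no other listed orbit. Modes supported there and equal to $e^{ip\theta}$ on $O$ define currents $J_p^B$. These generate an affine algebra of level $k=k_O$, under which $V$ is a sum of copies of the integrable module ${\cal H}_{k,\Lambda_O}$.

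Let $u$ be such a mode, equal to $e^{il\theta}$ on $O$. If $f_M=z_Me^{ip\theta}$ on $O$, then $J(X_Buf_M)=z_MJ^B_{l+p}$. Completeness at this frequency gives
$$
\sum_Mz_M\bar f_M=1_O\,e^{-ip\theta}/A_O\qquad\text{in }L^2(\mu).
$$
By (iii) we may insert this in (3.1), and obtain
$$
C[u]=\frac1{A_O}\sum_{p,B}:\!J^B_{-p}J^B_{l+p}\!:\ =\frac{2(k+h)}{A_O}\,L_l . \tag{3.3}
$$
Here $L_l$ are the Sugawara operators, with central charge $c=kD/(k+h)$.

Now shrink the support of $u$ to $O$. The left side of (3.2) does not change, while $\int u\,d\mu\to A_O\delta_{l0}$. Hence $L_l\psi=0$ for $l>0$, and $\psi$ has a definite grade $n_O$, with
$$
t\,(A_O/\kappa)^2=C_{\Lambda_O}+2(k_O+h)\,n_O,\qquad C_\Lambda=(\Lambda,\Lambda+2\rho). \tag{3.4}
$$
Here $\rho$ is the Weyl vector.

Since $A_O>0$, the right side of (3.4) is bounded below by a positive constant depending only on $d$. The total area is finite, so there are only finitely many circles. The listed points are therefore isolated in the list too, and the same calculation gives (3.4) for them with $n_O=0$.

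If $u$ is supported away from the listed orbits, then $C[u]=0$. So (3.2) forces $\mu$ to vanish there. In particular, for $d=4$ both factors have the same set of orbits.

Conversely, any finite list defines a quantization, namely the tensor product of the affine modules on its circles and the finite-dimensional modules $V_\Lambda$ at its points. An invariant partition of unity shows that the conditions just found imply all of (3.2). This proves the first result:

*Physical states exist if and only if the list is finite, $\mu$ is concentrated on it, and (3.4) holds for each orbit and each simple factor at a grade containing Virasoro primaries. Their number is*
$$
\Gamma=\prod_O\ \prod_{\rm factors}P_O . \tag{3.5}
$$
*For a point, $P_O=\dim V_{\Lambda_O}$. For a circle, $P_O$ is the number $P(n_O)$ of Virasoro primaries at grade $n_O$ in ${\cal H}_{k_O,\Lambda_O}$.*

For $d\ge4$, an exactly smooth area measure therefore admits no physical state. We will recover smooth horizons as limits in the next section.

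## 4. The Area Law

Except for $su(2)$ at level 1, we have $c>1$. A unitary Virasoro module with $c>1$ is a Verma module if its lowest weight is positive. In the vacuum module, the only relation is that $L_{-1}$ annihilates the vacuum [17].

Set $\phi(q)=\prod_{l\ge1}(1-q^l)$, and define $\tilde P$ by
$$
\sum_n\tilde P(n)\,q^n=\phi(q)\sum_n\dim{\cal H}_{k,\Lambda}(n)\,q^n . \tag{4.1}
$$
Then $P(n)=\tilde P(n)$, except that $P(1)=\tilde P(1)+1$ when $\Lambda=0$.

The growth of $\tilde P$ follows from Cardy's argument [18], with the standard control of errors. Let $\chi_\Lambda(\tau)$ be the normalized affine character and $\eta$ the Dedekind function. With $q=e^{2\pi i\tau}$, put
$$
g_\Lambda=\eta\chi_\Lambda=\sum_n\tilde P(n)\,q^{n'},\qquad n'=n+\frac{C_\Lambda}{2(k+h)}-\Delta,\qquad \Delta=\frac{c-1}{24}.
$$
The characters of level $k$ transform unitarily under $SL(2,\mathbb Z)$. Under $\tau\to-1/\tau$, the coefficient $s_\Lambda$ of the vacuum character in $\chi_\Lambda$ is positive [19, Ch. 13].

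Compute $\tilde P(n)$ as a Fourier integral over $\tau=x+iy$, $|x|\le\frac12$, with $y=\sqrt{\Delta/n'}$.

For $|x|\ge y$ and small $y$, every modular image of $\tau$ has imaginary part at most $1/(2y)$. Since $y^{1/2}\sum_\Lambda|g_\Lambda|^2$ is modular invariant, $g_\Lambda=O(y^{-1/2}e^{\pi\Delta/y})$ in this range.

For $|x|\le y$, inversion gives, with $z=y-ix$ and some $\delta>0$,
$$
g_\Lambda=s_\Lambda z^{-1/2}e^{2\pi\Delta/z}\big(1+O(e^{-\delta/y})\big).
$$
This range dominates exponentially. Laplace's method at $x=0$ yields
$$
P(n)\sim\frac{s_\Lambda}{\sqrt{2n}}\,\exp\Big(2\pi\sqrt{(c-1)n/6}\Big). \tag{4.2}
$$

Combining (3.4), (3.5) and (4.2) gives the second result:

*Fix a quantization with $c>1$ on each circle, and let the areas of the circles tend to infinity through allowed values. Then*
$$
S=\sum_{{\rm circles}\ O}\Big[F_d(k_O)\,\frac{A_O}{\kappa}-r\ln\frac{A_O}\kappa\Big]+O(1), \tag{4.3}
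$$
*where $r$ is the number of simple factors and*
$$
F_3(k)=F_4(k)=\frac{2\pi}{k+2}\sqrt{\frac{k-1}{3}},\qquad
F_d(k)=\frac{2\pi}{k+d-2}\sqrt{\frac{(d-2)\big(k(d+1)-2\big)}{24}}\quad(d\ge5). \tag{4.4}
$$
*If the two levels on a circle differ for $d=4$, the coefficient is the mean of the two values of $F_4$.*

With a common level, the leading term is $F_d(k)A/\kappa$. It does not depend on the number of circles, their positions, or the division of the area among them.

This independence permits a smooth limit. Suppose $d\ge4$ and $v$ generates a circle action. Any smooth invariant probability measure $\mu_0$ is a weak limit of averages over $N$ distinct circles, as $N\to\infty$. Put the level $k$ vacuum module on each circle, at grade $n$. Then $\mu/A\to\mu_0$, and
$$
\frac{\kappa S}{A}=\frac{r\ln P(n)}{\sqrt{2(k+h)n/t}}=F_d(k)+O\Big(\frac{\ln n}{\sqrt n}\Big), \tag{4.5}
$$
uniformly in $N$. The area law thus holds as $N$ and $n$ tend to infinity at any relative rate.

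## 5. The Maximum Entropy

The inequality $12(k-1)\le(k+2)^2$ shows that $F_3=F_4$ has a unique maximum, equal to $\pi/3$, at $k=4$. This alone does not bound the entropy. One might use many circles of Planckian area, or let the levels grow with the area, and (4.2) covers neither case.

We need an inequality valid for all modules at once. For $su(2)$, write $K=k+2$, and let $\lambda=2j+1\le K-1$ be the dimension of the ground states. I will prove that, for every level, spin and grade,
$$
P(n)\le e^{\pi a/3},\qquad a^2=j(j+1)+Kn . \tag{5.1}
$$

**Elementary cases.** At $n=0$ we have $P=\lambda$, and the case $\lambda=1$ is trivial. For $\lambda\ge2$ we have $a\ge\sqrt3\lambda/4$, so $\pi a/3>\lambda/e\ge\ln\lambda$. This argument applies to every spin, and so also covers the points of $Z$.

At level 1, the primaries have $L_0=l^2$ with $2l$ a nonnegative integer, and multiplicity $2l+1$ [17, 20]. Here $a=\sqrt3\,l$, and $\ln(2l+1)\le2l\ln2\le\pi a/3$.

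For $\lambda=1$, $n=1$ and $K\ge4$, we have $P=3$ and $a\ge2$, so (5.1) holds. In all remaining cases $K\ge4$, $n\ge1$ and $P=\tilde P$.

**A monotonicity estimate.** The module ${\cal H}_{k,\Lambda}$ is the Fock space of the current $J^3$ tensored with the space $W$ annihilated by its positive modes. By (4.1), $W$ has graded dimension $\tilde P$. It carries the unitary coset Virasoro algebra $L'$, of central charge $c-1>0$ [21].

Decompose $W$ into irreducible modules of $L'$. The operator $L'_{-1}$ is injective wherever $L_0'>0$. On a vacuum vector, $L'_{-l}$ is nonzero for $l\ge2$. Hence
$$
\tilde P(n+l)\ge\tilde P(n)\quad(l\ge2),\qquad \tilde P(n+1)\ge\tilde P(n)-v_n,
$$
where $v_n$ is the number of $L'$ vacua at grade $n$.

Such a vacuum, with $J^3_0=m$, has $m^2/k=j(j+1)/K+n$. Every weight of the module obeys $m^2/k\le j^2/k+n$, with equality only on the Weyl orbit of the highest weight, where multiplicities are one [19, Prop. 11.4]. Since $j^2/k\le j(j+1)/K$, a vacuum must saturate this inequality. There are at most two values of $m$, so $v_n\le2$.

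On the other hand, $\sum_{l<n}\tilde P(l)\ge2$. Indeed, either $\tilde P(0)=\lambda\ge2$, or $\lambda=1$, $n\ge2$ and $\tilde P(1)=2$. The lower grades therefore compensate for $v_n$. For $0<q<1$ we obtain
$$
P(n)\le(1-q)\,q^{-n}\sum_l\tilde P(l)\,q^l . \tag{5.2}
$$

**The modular estimate.** The Weyl–Kac formula reads
$$
g_\Lambda=\eta^{-2}\sum_{p\in\mathbb Z}(\lambda+2Kp)\,q^{(\lambda+2Kp)^2/4K}.
$$
Put $q=e^{-2\pi y}$ and $b=\pi/(2Ky)$, and note that $\Delta=\frac1{12}-\frac1{4K}$. Poisson summation and $\eta(i/y)=\sqrt y\,\eta(iy)$ give
$$
g_\Lambda(iy)=\sqrt{\frac2{Ky}}\;\frac{e^{2\pi\Delta/y}}{\phi(e^{-2\pi/y})^2}\sum_{l\ge1}l\,\sin\frac{\pi l\lambda}K\;e^{-b(l^2-1)} . \tag{5.3}
$$
The last sum is at most
$$
\Theta(b)=1+(2+0.6/b)\,e^{-3b}.
$$
To see this, keep the terms $l=1,2$, and bound each later term by $\frac35\int_{(l-1)^2}^{l^2}e^{-b(\zeta-1)}d\zeta$.

The function $(1-e^{-x})/\sqrt x$ has its maximum where $e^x=1+2x$, at $x=1.256\ldots$, and this maximum is less than $0.6382$. For $y\le\frac14$, the factor $\phi^{-2}$ in (5.3) is less than $1+10^{-10}$. Insert (5.3) in (5.2), using $n'=a^2/K-\Delta\le a^2/K$. Since $2\sqrt\pi\times0.6382<2.2625$, we find
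$$
P(n)\le\frac{2.263}{\sqrt K}\;\Theta(b)\,\exp\Big(\frac{2\pi ya^2}K+\frac{2\pi\Delta}y\Big),\qquad 0<y\le\tfrac14 . \tag{5.4}
$$

**The choice of $y$.** Since $n\ge1$, we have $a\ge\sqrt K$.

For $K\ge6$, take $y=1/(2a)$. The exponent in (5.4) is then exactly $\pi a/3$, whatever the value of $K$. Also $b=\pi a/K\ge x$, where $x=\pi/\sqrt K<1.283$. The prefactor is at most
$$
\frac{2.263}{\pi}\Big(x+(2x+0.6)\,e^{-3x}\Big).
$$
The bracket has derivative $1+(0.2-6x)e^{-3x}\ge1-2/e>0$, and is below $1.351$ at $x=1.283$. So the prefactor is below $0.974$.

For $K=4$ and $5$, take $y=\sqrt{K\Delta}/a$, which is less than $\frac14$. Then $b\ge\pi/(2K\sqrt\Delta)>1.72$, so $\Theta(b)<1.014$. The exponent is $4\pi a\sqrt{\Delta/K}$, and we have:

| $K$ | exponent is below | $\pi a/3$ exceeds it by at least | $Pe^{-\pi a/3}$ is below |
|---|---|---|---|
| $4$ | $0.907\,a$ | $0.28$ | $0.87$ |
| $5$ | $1.0261\,a$ | $0.047$ | $0.98$ |

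This completes the proof of (5.1).

By (3.4), $a=\sqrt{t/2}\,A_O/\kappa$. Summing (5.1) over orbits and factors gives the third result:

*For $d=3$ and $d=4$, every quantization and every invariant area measure admitting physical states satisfy*
$$
S\le\frac\pi3\,\frac A\kappa=\frac A{24G}. \tag{5.5}
$$
*The constant is optimal, since by (4.3) it is approached at level 4.*

**Higher dimensions.** For $d\ge5$ I have a cruder bound that is also uniform. Let $B_d=\sum_{\alpha>0}1/(\rho,\alpha)$. Weyl's dimension formula, the inequality $\ln(1+x)\le\sqrt x$ and Cauchy–Schwarz give
$$
\ln\dim V_\Lambda\le\sum_{\alpha>0}\sqrt{\frac{(\Lambda,\alpha)}{(\rho,\alpha)}}\le\sqrt{B_d\,C_\Lambda}.
$$
The dimension at grade $n$ is at most $\dim V_\Lambda$ times the coefficient of $q^n$ in $\phi^{-D}$. That coefficient is at most $\exp(2\pi\sqrt{Dn/6})$, because $-\ln\phi(e^{-x})\le\pi^2/(6x)$.

Using (3.4), $k+h\ge d-1$ and Cauchy–Schwarz once more,
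$$
S\le\sqrt{B_d+\pi^2d/6}\;\frac A\kappa . \tag{5.6}
$$
The number $B_d$ increases with $d$ at fixed parity, and $B_{10}<9.8$, $B_{11}<12.4$. So the coefficient in (5.6) is below $2\pi$ for $5\le d\le11$.

## 6. Microstates and Black Hole Entropy

Three observations follow. The first concerns the area law. Epp asked whether the entropy stays linear in the area when $d>3$. Equations (4.3) and (4.5) show that it does, provided that a smooth horizon is understood as a limit. He also suggested that the coefficient might be proportional to the Euler number. That does not happen in these quantizations. For example, an axisymmetric sphere and an axisymmetric torus have the same $F_4$.

The second concerns the level. Epp anticipated, without giving a derivation, that $F$ has a single peak, and suggested choosing $k$ to maximize the entropy. For $d=3$ and $4$ the peak is at $k=4$, which is $k=2$ in his normalization. By (5.5), it is also the supremum over all quantizations considered here.

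His other proposal, to choose $k$ so that $F=2\pi$, has no solution. Equations (5.5) and (5.6) exclude the Bekenstein–Hawking value for $3\le d\le11$, even with Planckian circles or growing levels. For a fixed quantization, maximizing (4.4) over $k$ gives $F_d<2\pi\sqrt{(d+1)/96}$, which excludes it for all $d\le95$.

The third concerns a way to close this gap in four dimensions. The action admits the Holst boundary term $\frac1{2\kappa\gamma}\int e_a\wedge de^a$ [7, 8], with Immirzi parameter $\gamma>0$. Substituting $e=U\hat e$ produces a kinetic term proportional to $(U^{-1}\partial_\tau U)_{23}$. It replaces $\hat T$ in (1.1) by $M_{01}\pm M_{23}/\gamma$.

The only change in (1.2) is that the two factors now have $t_\pm=\frac12(1\pm1/\gamma)^2$. For $\gamma\ne1$, Section 3 applies unchanged, and (5.1) gives
$$
S\le\frac A{24G}\,\max(1,\,1/\gamma). \tag{6.1}
$$
For rational $\gamma$ this is again optimal. It is approached by level 4 vacuum modules with grades in the ratio $t_+:t_-$.

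At $\gamma=1/6$, the Bekenstein–Hawking entropy is therefore an upper bound for every quantization at every area, and it is asymptotically attained. Explicitly, take one circle with grades $49n$ and $25n$. Both constraints (3.4) then give $(A/\kappa)^2=24n$, and (4.2) gives
$$
S=\frac A{4G}-2\ln\frac AG+O(1). \tag{6.2}
$$
As in [5], this fixes $\gamma$ by matching. It is not an independent derivation of the factor $1/4$.

Finally, let me state the limits of the analysis. It is Euclidean, and it assumes (i)–(iii) and the prescription (3.2). As in [3], states are counted within a single irreducible representation.

For $d\ge5$, the coefficient (4.4) belongs to Epp's quadratic constraints. If $j\wedge j=0$ is imposed in the same manner, the upper bound (5.6) still holds. Linear growth also survives. Put the ground states of the vector representation on $N$ circles. Positive modes of $j\wedge j$ annihilate them, and so does the zero mode, because $M_{\alpha\beta}M_{\gamma\delta}=0$ on vectors when the four indices are distinct. These states have $A=N\kappa\sqrt{d-1}$ and $S=N\ln d$. The maximal entropy is thus still of order $A$, but I have not determined its coefficient in that case.
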